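\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\tpi}{\widetilde{\pi}}

\title{The least prime which distinguishes two cusp forms on $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
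Let $\pi\neq\pi'$ be cuspidal automorphic representations of $\GL(n)$, $n\geq 2$, over a number field, with analytic conductors at most $Q$. We prove that their local components differ at a prime of norm $O(Q^{n-1+\epsilon})$. The best previous exponent, due to Liu--Wang, was $2n+\epsilon$. We also prove that their Hecke eigenvalues differ at an unramified prime of degree 1 and norm $O(Q^{2n+\epsilon})$. For Hecke eigenvalues the known exponent, due to Jiang, was cubic in $n$. Both bounds are unconditional and effective.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Fix a number field $F$ of degree $d$ and an integer $n\geq 2$. Let $\kF_n(Q)$ be the set of unitary cuspidal automorphic representations $\pi$ of $\GL_n(\mathbb{A}_F)$ with analytic conductor $C(\pi)\leq Q$, normalized so that the central character is trivial on the diagonal copy of $\R_{>0}$. Write $\kq_\pi$ for the conductor of $\pi$ and $\lambda_\pi(\kp)$ for the trace of its Satake parameter at $\kp\nmid\kq_\pi$. For distinct $\pi,\pi'\in\kF_n(Q)$, set
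\begin{align*}
\mathsf{P}(\pi,\pi')&=\min\{\N\kp:\ \pi_\kp\not\cong\pi'_\kp\},\\
\mathsf{P}_*(\pi,\pi')&=\min\{\N\kp:\ \kp\text{ has degree 1 over }\Q,\ \kp\nmid\kq_\pi\kq_{\pi'},\ \lambda_\pi(\kp)\neq\lambda_{\pi'}(\kp)\}.
\end{align*}
The strong multiplicity one theorem \cite{JS} shows that $\mathsf{P}(\pi,\pi')$ is finite, and the effective multiplicity one problem is to bound it in terms of $Q$. The Riemann hypothesis for Rankin--Selberg $L$-functions gives $O((\log Q)^2)$; see \cite{GH,Bru}. A fixed zero-free half-plane would also be of great help, but those announced in 2026 do not cover these $L$-functions; see \cite{Sono}.

For holomorphic newforms of a given weight and level, the Riemann--Roch theorem gives a bound which is essentially linear in the level \cite{Sturm,Murty}. The first general result is due to Moreno \cite{Mor}, whose bound is polynomial in $Q$ when $n=2$. Brumley \cite{Bru} obtained a polynomial bound for every $n$, with exponent $\frac{17}{2}n-4+\epsilon$, and Wang \cite{Wang} lowered the exponent to $4n+\epsilon$. In 2009, Liu and Wang \cite{LW} proved
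\begin{equation}\label{eq:LW}
\mathsf{P}(\pi,\pi')\ll_{F,n,\epsilon}Q^{2n+\epsilon},
\end{equation}
which has remained the record (see \cite[Section 7.1]{Jiang}). They compare smooth sums of the coefficients of $L(s,\pi\times\tpi)$ and $L(s,\pi\times\tpi')$. The second sum is negligible once its length exceeds the conductor of $\pi\times\tpi'$, which can be as large as $Q^{2n}$.

The problem is harder if one is given only the numbers $\lambda_\pi(\kp)$. These say nothing about the coefficients at higher prime powers, which may be large as long as the Ramanujan conjecture is open. Jiang \cite{Jiang} recently proved Hypothesis H of Rudnick and Sarnak, and deduced a polynomial bound for the first prime at which the Hecke eigenvalues differ \cite[Theorem 7.5]{Jiang}. His exponent is cubic in $n$.

\subsection{Results}
We improve both estimates. Our first result more than halves the exponent in \eqref{eq:LW}.

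\begin{thm}\label{thm:1}
Let $\epsilon>0$. If $\pi,\pi'\in\kF_n(Q)$ are distinct, then
\[
\mathsf{P}(\pi,\pi')\ll_{F,n,\epsilon}Q^{n-1+\epsilon}.
\]
\end{thm}

Our second result reaches the exponent of \eqref{eq:LW} using Hecke eigenvalues alone.

\begin{thm}\label{thm:2}
Let $\epsilon>0$. If $\pi,\pi'\in\kF_n(Q)$ are distinct, then
\[
\mathsf{P}_*(\pi,\pi')\ll_{F,n,\epsilon}Q^{2n+\epsilon}.
\]
\end{thm}

\begin{rem*}~
\begin{itemize}
\item For $n=2$, Theorem \ref{thm:1} has the same exponent in the level as the Riemann--Roch bound. For $n=3$ it replaces $Q^{6+\epsilon}$ by $Q^{2+\epsilon}$. Both theorems remain far from what the Riemann hypothesis predicts.
\item Theorem \ref{thm:Main} below is more precise. Its main term is $C(\pi\times\tpi)^{1/2}$, and for fixed $\pi$ it gives $\mathsf{P}(\pi,\pi')\ll_{\pi,\epsilon}C(\pi')^{1+\epsilon}$ for every $n$.
\end{itemize}
\end{rem*}

Here is what the precise form gives in level one over $\Q$, where the method of \cite{LW} yields $T^{n^2+\epsilon}$.

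\begin{cor}\label{cor:3}
Let $n\geq4$, $T\geq 1$ and $\epsilon>0$. Two Hecke--Maass cusp forms for $\mathrm{SL}_n(\Z)$ which generate distinct representations, and whose spectral parameters are all at most $T$ in absolute value, have different Satake parameters at a prime $p\ll_{n,\epsilon}T^{n(n-1)/2+\epsilon}$.
\end{cor}

As in \cite{Bru,Wang,LW}, both proofs play the pole of $L(s,\pi\times\tpi)$ against the holomorphy of $L(s,\pi\times\tpi')$. For Theorem \ref{thm:1}, we show that agreement at small primes forces these two functions to satisfy the same functional equation, up to an error smaller than any power of $Q$. Their difference then has a gap in its coefficients on both sides of the functional equation, so a gap as long as the square root of the conductor is enough.

For Theorem \ref{thm:2}, the obstacle is that the residue $\kappa$ of $L(s,\pi\times\tpi)$ might be a negative power of $Q$, while Hypothesis H saves only a small power. We therefore prove estimates which carry a factor of $\kappa$. They rest on the positivity of the coefficients and on a polynomial weight which is non-negative on the critical line. We take from Jiang \cite{Jiang} the idea of applying the power sieve \cite{HB} to Rankin--Selberg coefficients. The device of raising a sum to a high power goes back to Iwaniec \cite{Iwa} and is also used in \cite{Jiang}.

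Section \ref{sec:Sums} recalls the facts we need about $L$-functions. Section \ref{sec:Gamma} compares archimedean factors, and Section \ref{sec:Proof1} proves Theorem \ref{thm:1} and Corollary \ref{cor:3}. Section \ref{sec:Residue} contains the estimates relative to $\kappa$, and Section \ref{sec:Proof2} proves Theorem \ref{thm:2}.

\subsection*{Notation}
We write $s=\sigma+it$ and $\overline{L}(s)=\overline{L(\overline{s})}$. Implied constants are effective. They may depend on $F$, $n$, $\epsilon$ and any other parameter that has been fixed, but never on $\pi$, $\pi'$ or $Q$. A quantity is \emph{negligible} if it is $O_B(Q^{-B})$ for every $B$. This property survives multiplication by $Q^{O(1)}$ and extraction of roots of bounded order. Since $\kF_n(Q)$ increases with $Q$, we may always assume that $Q$ is large.

\section{Sums of Dirichlet coefficients}\label{sec:Sums}

In this section $\pi$ and $\pi'$ are unitary cuspidal representations of $\GL_n(\mathbb{A}_F)$, not necessarily normalized. Let $L(s)$ be the finite part of $L(s,\pi)$ or of $L(s,\pi\times\tpi')$. It has polynomial growth in vertical strips and satisfies
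\begin{equation}\label{eq:FE}
L(s)=\gamma(s)\overline{L}(1-s),\qquad \gamma(s)=Wq^{1/2-s}\prod_j\frac{\Gamma_\R(1-s+\overline{\nu}_j)}{\Gamma_\R(s+\nu_j)},
\end{equation}
where $|W|=1$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Its analytic conductor is $C=q\prod_j(1+|\nu_j|)$. The factor $\gamma(s)$ is the product of the $\epsilon$-factors at the finite places and of $\gamma_\infty(s)$, the product of the archimedean $\gamma$-factors. Put $\theta=1-2/(n^2+1)$. We use the following facts, most of which are collected in \cite[Sections 2 and 3]{Jiang}.

\begin{enumerate}
\item[(F1)] The local roots of $L(s)$ at $\kp$ have modulus at most $\N\kp^{\theta}$, and $\Re\nu_j\geq-\theta$ \cite{LRS,MS}. In particular $|L(s)|\asymp1$ for $\sigma\geq3$.
\item[(F2)] $L(s,\pi)$ is entire, and so is $L(s,\pi\times\tpi')$ unless $\pi'=\pi\otimes|\det|^{it}$ for some real $t$. The only pole of $L(s,\pi\times\tpi)$ is a simple pole at $s=1$.
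\item[(F3)] $C(\pi\times\tpi')\ll C(\pi)^nC(\pi')^n$ \cite{BH,Hum}. Moreover $\kq_{\pi\times\tpi}$ divides $\kq_\pi^{2n-2}$, by the appendix of Bushnell and Henniart to \cite{BTZ}.
\item[(F4)] Write $\log L(s,\pi\times\tpi')=\sum_{\kp,k}a_{\pi\times\tpi'}(\kp^k)/(k\N\kp^{ks})$. For all $\kp$ and $k$, we have $a_{\pi\times\tpi}(\kp^k)\geq0$ and $|a_{\pi\times\tpi'}(\kp^k)|^2\leq a_{\pi\times\tpi}(\kp^k)a_{\pi'\times\tpi'}(\kp^k)$, by Brumley's appendix to \cite{ST}.
\item[(F5)] $\operatorname{Res}_{s=1}L(s,\pi\times\tpi)\gg C(\pi)^{-B_0}$ for some $B_0=B_0(n)$ \cite[Theorem 3]{Bru}.
\end{enumerate}

For $\Re z\gg1$ and bounded real $a$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
|\Gamma(z)/\Gamma(z-a)|\ll|z|^a,
\end{equation}
and the reverse inequality holds if $z-a$ is at distance $\gg1$ from the poles of $\Gamma$. Hence, for any fixed $A$,
\begin{equation}\label{eq:gammabound}
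\gamma(s)\ll C^{1/2-\sigma}(1+|t|)^{O(1)}\qquad\text{for }-A\leq\sigma\leq \frac1{n^2+1}.
\end{equation}

\begin{lem}\label{lem:Smooth}
Fix $\eta,B>0$ and a smooth function $\phi$ on $[0,\infty)$ which is supported in $[0,1]$ and constant near $0$. Assume that $L(s)$ is entire or equal to $L(s,\pi\times\tpi)$. Let $E(s)$ be a Dirichlet polynomial with bounded length and coefficients, write $E(s)L(s)=\sum\lambda(m)m^{-s}$, and let $\kappa$ be its residue at $s=1$. If $C\ll y^{1-\eta}$, then
\[
\sum_m\lambda(m)\phi(m/y)=\kappa y\int_0^1\phi+\phi(0)E(0)L(0)+O(y^{-B}).
\]
If $L$ is entire and $s_0$ is bounded, then $\sum_m\lambda(m)m^{-s_0}\phi(m/y)=\phi(0)E(s_0)L(s_0)+O(y^{-B})$.
\end{lem}

\begin{proof}
The Mellin transform of $\phi$ decays rapidly in vertical strips and has at most a simple pole at $0$, with residue $\phi(0)$. Apply Mellin inversion and move the contour to $\sigma=-A$. By \eqref{eq:FE}, \eqref{eq:gammabound} and (F1), the new integral is $O_A(C^{O(1)}(C/y)^A)$, where the exponent $O(1)$ does not depend on $A$. Now take $A$ large.
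\end{proof}

The next bound is a weak form of a theorem of Li \cite{Li}.

\begin{lem}\label{lem:Li}
Let $C(\pi)\leq Q$ and write $L(s,\pi\times\tpi)=\sum\lambda(m)m^{-s}$. For fixed $A,\omega>0$, we have $\sum_{m\leq Q^A}\lambda(m)/m\ll Q^\omega$.
\end{lem}

\begin{proof}
Let $\sigma=1+1/\log Q$. In the Hadamard formula for the logarithmic derivative, every zero $\rho$ has $\Re\{1/(\sigma-\rho)\}\geq0$. Discarding the zeros gives
\[
-\frac{L'}{L}(\sigma,\pi\times\tpi)\leq\frac1{\sigma-1}+O(\log Q)\ll\log Q.
\]
The coefficients on the left are non-negative by (F4). So the terms with $\N\kp^k>z$ contribute $O(\log Q/\log z)$ to $\log L(\sigma,\pi\times\tpi)$, while the others contribute $O(z)$ by (F1). Taking $z=\sqrt{\log Q}$, we find that $\log L(\sigma,\pi\times\tpi)\ll\log Q/\log\log Q$. The sum in the lemma is at most $e^AL(\sigma,\pi\times\tpi)$.
\end{proof}

\section{Comparing gamma factors}\label{sec:Gamma}

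Let $\tau$ run over the $d$ embeddings of $F$ in $\C$, and $v$ over the archimedean places, with $d_v=[F_v:\R]$. A quasi-character $\chi$ of $F_\infty^\times$ has exponents $\chi_\tau\in\C$, defined by $\chi(x)=\prod_\tau\tau(x)^{\chi_\tau}$ for $x$ near $1$. For $\tau\mid v$, put
\[
u_v(\chi)=\begin{cases}\chi_v(-1)e^{i\pi\chi_\tau}&\text{if $v$ is real,}\\ e^{2\pi i\chi_\tau}&\text{if $v$ is complex.}\end{cases}
\]
The second expression does not depend on the choice of $\tau\mid v$, since $\chi_\tau-\chi_{\overline\tau}\in\Z$. Let
\[
G(w)=(2\pi)^{w-1}e^{-i\pi(w-1)/2}\,\Gamma(1-w),\qquad\text{so that}\qquad G(w+1)=\frac{2\pi i}{w}G(w).
\]
By the reflection and duplication formulas, Tate's local factor \cite{Tate} for the additive character $x\mapsto e^{2\pi i\operatorname{Tr}x}$ is
\[
\gamma_v(s,\chi)=c_v\big(1-u_v(\chi)e^{i\pi d_vs}\big)\prod_{\tau\mid v}G(s+\chi_\tau),
\]
where $c_v=1$ for real $v$ and $c_v=-i$ for complex $v$.

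We attach $n$ quasi-characters of $F_v^\times$ to $\pi_v$. Each one-dimensional summand of the Langlands parameter gives one. Each two-dimensional summand, with $L$-factor $\Gamma_\C(s+\varsigma+k/2)$, gives the pair $|\cdot|^{\varsigma+k/2}\operatorname{sgn}^{k+1}$ and $|\cdot|^{\varsigma-k/2}$. Collecting these over $v$ produces quasi-characters $\mu_1,\dots,\mu_n$ of $F_\infty^\times$. Let $\mu_{j\tau}$ be their exponents, let $u_{jv}=u_v(\mu_j)$, and define $\mu'_{j\tau}$ and $u'_{jv}$ in the same way from $\pi'$.

The representation $\pi_v$ is a subquotient of the corresponding principal series, and $\gamma$-factors are multiplicative \cite{Jac}. So, with $c=\prod_vc_v$,
\begin{align}
\gamma_\infty(s,\pi\otimes\chi)&=c^n\prod_{j}\prod_\tau G(s+\chi_\tau+\mu_{j\tau})\prod_v\big(1-u_{jv}u_v(\chi)e^{i\pi d_vs}\big),\label{eq:gamma1}\\
\gamma_\infty(s,\pi'\times\tpi)&=c^{n^2}\prod_{j,k}\prod_\tau G(s+\mu'_{j\tau}-\mu_{k\tau})\prod_v\big(1-u'_{jv}u_{kv}^{-1}e^{i\pi d_vs}\big).\label{eq:gamma2}
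\end{align}
These formulas are unchanged if we reorder the $\mu'_{j\tau}$ separately for each $\tau$, and the $u'_{jv}$ separately for each $v$.

Each summand of the parameter of $\pi_v$ is a unitary representation twisted by $|\cdot|^{\beta}$ with $|\beta|<1/2$. Therefore, for a unitary Hecke character $\chi$,
\begin{equation}\label{eq:cond}
\begin{aligned}
C(\pi\otimes\chi)&\asymp\N\kq_{\pi\otimes\chi}\prod_{j,\tau}(1+|\mu_{j\tau}+\chi_\tau|),\\
C(\pi\times\tpi)&\asymp\N\kq_{\pi\times\tpi}\prod_{j,k,\tau}(1+|\mu_{j\tau}-\mu_{k\tau}|).
\end{aligned}
\end{equation}
Let $H=H(\pi)$ be $1+\max|\Im\mu_{j\tau}|$, the maximum being over all $j$ and all real $\tau$. If $F$ has no real place, let $H=1$. Note that $H\ll C(\pi)$.

\begin{prop}\label{prop:Match}
Let $\pi,\pi'\in\kF_n(Q)$ satisfy $\pi_\kp\cong\pi'_\kp$ whenever $\N\kp\leq Q^{1+\epsilon}H^{n-2}$. After reordering the parameters of $\pi'$ as above, all the quantities $\mu'_{j\tau}-\mu_{j\tau}$ and $u'_{jv}/u_{jv}-1$ are negligible.
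\end{prop}

We keep the hypothesis of the proposition for the rest of the section. Call a real number $t$ \emph{regular} for $\chi$ if $t+\Im(\chi_\tau+\mu_{j\tau})$ and $t+\Im(\chi_\tau+\mu'_{j\tau})$ have absolute value at least $1/(8nd)$ for all $j$ and $\tau$. There is always a regular $t$ in $[0,1]$, and it stays regular when $\chi$ is multiplied by a character of finite order.

\begin{lem}\label{lem:Twist}
Let $\chi$ be a unitary Hecke character with $\N\kq_\chi\ll1$, such that $C(\pi\otimes\chi)$ and $C(\pi'\otimes\chi)$ are $O(QH^{n-2})$. If $t\in[0,1]$ is regular for $\chi$ and $-5\leq\sigma\leq-2$, then
\[
\frac{\gamma_\infty(s,\pi'\otimes\chi)}{\gamma_\infty(s,\pi\otimes\chi)}-1
\]
is negligible.
\end{lem}

\begin{proof}
The coefficients of $L(s,\pi\otimes\chi)$ and $L(s,\pi'\otimes\chi)$ agree up to $y=Q^{1+\epsilon}H^{n-2}$, and both conductors are $O(y^{1-\eta})$ for some $\eta=\eta(n,\epsilon)>0$. By Lemma \ref{lem:Smooth}, the difference of the two functions is negligible for bounded $s$. For $-5\leq\sigma\leq-2$ their duals at $1-s$ have size $\asymp1$. So \eqref{eq:FE} and \eqref{eq:gammabound} show that $\gamma(s,\pi'\otimes\chi)-\gamma(s,\pi\otimes\chi)$ is negligible.

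The imaginary part of each $\nu_j$ for $\pi\otimes\chi$ is one of the numbers $\Im(\chi_\tau+\mu_{j\tau})$. As $t$ is regular, the reverse of \eqref{eq:Stirling} gives $|\gamma(s,\pi\otimes\chi)|\gg1$. Finally, the finite $\epsilon$-factors of $\pi\otimes\chi$ and $\pi'\otimes\chi$ coincide. Indeed, at each $\kp$ either $\pi_\kp\cong\pi'_\kp$, or else $\pi$, $\pi'$, $\chi$ and the additive character are all unramified.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Match}]
Let $\mathcal{X}$ be the group of unitary Hecke characters unramified at all finite places. Their restrictions to $F_\infty^\times$ are exactly the unitary characters trivial on the discrete subgroup $\mathcal{O}_F^\times$. Hence every point of the real vector space
\[
V=\{(z_\tau)\in\C^d:\ z_{\overline\tau}=-\overline{z_\tau}\text{ for all }\tau\}
\]
lies within $O(1)$ of $(\chi_\tau)$ for some $\chi\in\mathcal{X}$. Since $V$ spans $\C^d$ over $\C$, the group of points $(\chi_\tau)$ contains a basis of $\C^d$ and is Zariski dense. We may thus fix a finite set $\mathcal{X}_0\subset\mathcal{X}$, depending only on $F$ and $n$, such that a polynomial of degree at most $nd$ is determined by its values at the points $(\chi_\tau)$ with $\chi\in\mathcal{X}_0$.

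\emph{The exponents.} Let $\xi$ be the composition of the quadratic character modulo $4$ with the norm from $F$ to $\Q$. It is the sign character at every real place. By \eqref{eq:gamma1},
\[
\frac{\gamma_\infty(s,\pi\otimes\chi)}{\gamma_\infty(s+1,\pi\otimes\chi\xi)}=\frac{U\big((s+\chi_\tau)_\tau\big)}{(2\pi i)^{nd}},\qquad\text{where }U(z)=\prod_{\tau}\prod_j(z_\tau+\mu_{j\tau}).
\]
Define $U'$ likewise for $\pi'$. For $\chi\in\mathcal{X}_0$, apply Lemma \ref{lem:Twist} to $\chi$ and $\chi\xi$. It shows that $(U'-U)((s+\chi_\tau)_\tau)$ is negligible on a segment $-5\leq\sigma\leq-3$, with $t\in[0,1]$ fixed. This is a polynomial in $s$ of bounded degree, so it is negligible at $s=0$ too. By the choice of $\mathcal{X}_0$, all coefficients of $U'-U$ are negligible.

Now fix $\tau$ and extract the coefficient of $\prod_{\tau'\neq\tau}z_{\tau'}^n$. We see that $\prod_j(z+\mu'_{j\tau})-\prod_j(z+\mu_{j\tau})$ has negligible coefficients. If two monic polynomials of degree $n$ have roots $O(Q)$ and coefficients differing by at most $\varrho\leq1$, then their roots can be paired to within $O(Q\varrho^{1/n})$. So we may arrange that every $\mu'_{j\tau}-\mu_{j\tau}$ is negligible.

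\emph{The signs.} For complex $v$, the claim about $u'_{jv}$ follows at once. Let $v=\tau$ be real, and omit $v$ from the notation. Since $u_j^2=e^{2\pi i\mu_{j\tau}}$, we know that the squares of the $u'_j$ can be paired with the squares of the $u_j$ with negligible relative error. Put
\[
f(z)=\prod_j\frac{1-u'_jz}{1-u_jz}.
\]

Fix $k$, and choose $\chi\in\mathcal{X}$ with $\chi_\tau=-i\Im\mu_{k\tau}+O(1)$ and with all other exponents $O(1)$. We claim that $C(\pi\otimes\chi)\ll QH^{n-2}$. Let $h=1+|\Im\mu_{k\tau}|\leq H$. In \eqref{eq:cond}, twisting by $\chi$ multiplies each of the $n$ factors at $\tau$ by $O(h)$, and the other factors by $O(1)$. If $\mu_{k\tau}$ comes from a one-dimensional summand, then its real part is bounded and its own factor is multiplied by $O(1/h)$. Otherwise a second exponent has the same imaginary part, and both of their factors are multiplied by $O(1)$. In each case the total is $O(h^{n-2})$, as claimed. The same bound holds for $\pi'$, because its exponents match those of $\pi$ and $\kq_{\pi'}=\kq_\pi$.

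Let $\xi_v$ be the quadratic character of $F(\sqrt\alpha)/F$, for a fixed $\alpha\in F$ which is negative at $v$ and positive at the other real places. Apply Lemma \ref{lem:Twist} to $\chi$ and $\chi\xi_v$, and divide the two results. By \eqref{eq:gamma1}, all factors cancel except those in $f$, and we find that $f(z)/f(-z)-1$ is negligible for $z=u_v(\chi)e^{i\pi s}$. As $\sigma$ runs over $[-4,-2]$, this point describes a circle $\mathcal{C}_k$ about $0$ of radius $\asymp1/|u_k|$. Since $t$ is regular, all the numbers $|u_jz|$ and $|u'_jz|$ are bounded away from $1$ on $\mathcal{C}_k$. The pairing of the squares then shows that $f(z)f(-z)-1$ is negligible there. Consequently
\begin{equation}\label{eq:fsquare}
f(z)^2-1\text{ is negligible on each of }\mathcal{C}_1,\dots,\mathcal{C}_n.
\end{equation}

We conclude by induction on $k$. Suppose that $u'_j/u_j-1$ is negligible for $j<k$. Then \eqref{eq:fsquare} still holds after the factors with $j<k$ are removed from $f$. So on $\mathcal{C}_k$ the polynomial
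\[
\prod_{j\geq k}(1-u'_jz)^2-\prod_{j\geq k}(1-u_jz)^2
\]
is at most a negligible multiple of $\prod_{j\geq k}(1+|u'_j/u_k|)^2$. By Cauchy's estimates for its coefficients, the same is true at $z=1/u_k$, where the second product vanishes. Hence $|1-u'_j/u_k|/(1+|u'_j/u_k|)$ is negligible for some $j\geq k$, and so is $u'_j/u_k-1$. Exchanging $u'_j$ and $u'_k$ completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:Proof1}

We prove a bound which keeps track of the shape of $\pi$.

\begin{thm}\label{thm:Main}
Let $\epsilon>0$. If $\pi,\pi'\in\kF_n(Q)$ are distinct, then
\[
\mathsf{P}(\pi,\pi')\ll Q^\epsilon\big(C(\pi\times\tpi)^{1/2}+QH(\pi)^{n-2}\big).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:1} and Corollary \ref{cor:3} from Theorem \ref{thm:Main}}
By \eqref{eq:cond} and (F3),
\[
C(\pi\times\tpi)\ll\N\kq_\pi^{2n-2}\prod_\tau\prod_{j\neq k}(1+|\mu_{j\tau}|)(1+|\mu_{k\tau}|)\ll Q^{2n-2}.
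\]
Since $H(\pi)\ll Q$, Theorem \ref{thm:1} follows. In the setting of the corollary we may take $Q\ll T^n$, and we have $H(\pi)\ll T$ and $C(\pi\times\tpi)\ll T^{n(n-1)}$. It remains to note that $2n-2\leq n(n-1)/2$ for $n\geq4$. \qed

\subsection{Proof of Theorem \ref{thm:Main}}
Put $Y=C(\pi\times\tpi)^{1/2}$ and $X=Q^\epsilon(Y+QH^{n-2})$. Suppose that $\pi_\kp\cong\pi'_\kp$ for all $\N\kp\leq X$, and order the parameters as in Proposition \ref{prop:Match}. Let $\gamma(s)$ and $\gamma^*(s)$ be the factors in \eqref{eq:FE} for $L(s,\pi\times\tpi)$ and $L^*(s)=L(s,\pi'\times\tpi)$, respectively. Their finite $\epsilon$-factors coincide, as in Lemma \ref{lem:Twist}.

Fix $A\geq3$. Choose $a\in[A,A+1]$ so that each number $-a+\Re(\mu_{j\tau}-\mu_{k\tau})$ is at distance at least $1/(4n^2d)$ from $\Z$. Let $\sigma=-a$ and $|t|\leq Q$, and put $w=s+\mu_{j\tau}-\mu_{k\tau}$. The logarithmic derivative of $G$ is $O(\log Q)$ near $w$. Also $u_{jv}u_{kv}^{-1}e^{i\pi d_vs}$ equals $\pm e^{i\pi w}$ or $e^{2\pi iw}$, so its argument is bounded away from $0$. Thus \eqref{eq:gamma2} and Proposition \ref{prop:Match} show that $\gamma^*(s)/\gamma(s)-1$ is negligible. By \eqref{eq:gammabound},
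\begin{equation}\label{eq:samegamma}
\gamma(s)-\gamma^*(s)\text{ is negligible for }\sigma=-a,\ |t|\leq Q.
\end{equation}

Consider $D(s)=L(s,\pi\times\tpi)-L^*(s)$. Its coefficients vanish up to $X$, so
\begin{equation}\label{eq:gap}
D(s)\ll X^{3-\sigma}\qquad\text{for }\sigma\geq3.
\end{equation}
Since $\pi$ and $\pi'$ are distinct and normalized, $L^*$ is entire. The only pole of $D$ is therefore at $s=1$, with residue $\kappa=\operatorname{Res}_{s=1}L(s,\pi\times\tpi)$. Hence
\[
e\kappa Y=\frac1{2\pi i}\Big(\int_{(a)}-\int_{(-a)}\Big)D(s)Y^se^{s^2}\,ds.
\]
By \eqref{eq:gap}, the first integral is $O(X^3(Y/X)^a)$. In the second, we write
\[
D(s)=\gamma(s)\overline{D}(1-s)+\big(\gamma(s)-\gamma^*(s)\big)\overline{L^*}(1-s).
\]
By \eqref{eq:gammabound} and \eqref{eq:gap}, the first term contributes
\[
\ll Y^{1+2a}X^{2-a}Y^{-a}=YX^2(Y/X)^a.
\]
The second term makes a negligible contribution. This follows from \eqref{eq:samegamma} for $|t|\leq Q$, and from \eqref{eq:gammabound} and the decay of $e^{s^2}$ for $|t|>Q$.

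As $Y/X\leq Q^{-\epsilon}$, we obtain $\kappa\ll_AX^3Q^{-\epsilon A}$, where $X\ll Q^{n-1+\epsilon}$. If $A$ is large in terms of $n$ and $\epsilon$, this contradicts (F5) for large $Q$. \qed

\section{Estimates relative to the residue}\label{sec:Residue}

Fix $\eta\in(0,1/20]$ and set
\[
Z=Q^{2n},\qquad r=\lceil2/\eta\rceil,\qquad\delta=\frac{\eta}{80n^2d}.
\]
Let $\omega>0$ be a small parameter, to be chosen last. We write $f\lesssim g$ to mean $f\ll Z^{O(\omega)}g$. Here the constant in $\ll$ may depend on $\omega$, but the constant in $O(\omega)$ depends only on $F$, $n$ and $\eta$.

Let $\pi\in\kF_n(Q)$ and $C=C(\pi\times\tpi)\ll Z$. Let $E(s)$ be the product of the inverse Euler factors of $L(s,\pi\times\tpi)$ at the primes above the rational primes $p\leq r^{1/\omega}$. This Dirichlet polynomial has bounded length and coefficients, and $E(1)\asymp1$ by (F1). In this section we write
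\[
L(s)=E(s)L(s,\pi\times\tpi)=\sum_m\frac{\lambda(m)}{m^s}=\exp\Big(\sum_m\frac{b(m)}{m^s}\Big),\qquad\kappa=\operatorname*{Res}_{s=1}L(s).
\]
The function $b$ is supported on powers of primes $p>r^{1/\omega}$, and $0\leq b(m)\ll m^\theta$. By (F5) and Lemmas \ref{lem:Smooth} and \ref{lem:Li},
\begin{equation}\label{eq:kappa}
Z^{-B_0}\ll\kappa\lesssim1,\qquad\sum_{m\leq Z^2}\frac{\lambda(m)}m\lesssim1.
\end{equation}

Let $\lambda^{*k}$ denote the coefficients of $L(s)^k$. When the exponential is expanded, each term contributing to $\lambda(m)$ is a product of at most $\Omega(m)$ values of $b$. Hence
\begin{equation}\label{eq:merge}
\lambda^{*k}(m)\leq k^{\Omega(m)}\lambda(m)\leq m^\omega\lambda(m)\qquad\text{for }k\leq r.
\end{equation}
The functional equation gives $L(0,\pi\times\tpi)=-\gamma'(0)\operatorname{Res}_{s=1}L(s,\pi\times\tpi)$, and $\gamma'(0)\ll C$ by \eqref{eq:gammabound} and Cauchy's formula. So $L(0)\ll\kappa C$, and Lemma \ref{lem:Smooth} yields
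\begin{equation}\label{eq:long}
\sum_{m\leq y}\lambda(m)\ll\kappa y\qquad\text{for }y\geq CZ^\omega.
\end{equation}

The main estimate of this section controls shorter sums.

\begin{prop}\label{prop:Short}
Let $\Delta(y)=\sum_{y/2<m\leq y}\lambda(m)/m$. For $Z^\eta\leq y\leq Z^2$,
\[
\Delta(y)\lesssim\kappa^{1/r}\qquad\text{and}\qquad\Delta(y)\lesssim\kappa+(\kappa/y)^{1/2}Z^{1/4}.
\]
\end{prop}

\begin{proof}
Since $y^r\geq Z^2$, the first bound follows from \eqref{eq:merge} and \eqref{eq:long}:
\[
\Delta(y)^r\leq(2/y)^r\sum_{m\leq y^r}\lambda^{*r}(m)\ll y^{r\omega}\kappa.
\]

For the second, let $\nu_j$ and $\gamma(s)$ be the data in \eqref{eq:FE} for $\pi\times\tpi$. The multiset of the $\nu_j$ is stable under conjugation. Put
\[
R(s)=\prod_j\frac{s+\nu_j}{2+\nu_j},\qquad\Phi(s)=(s-1)R(s)E(s)L(s)e^{s^2},\qquad J(\sigma)=\int_\R|\Phi(\sigma+it)|^2\,dt.
\]
The function $\Phi$ is entire, real on $\R$, and rapidly decreasing in vertical strips. The functional equation gives $\Phi(s)\Phi(1-s)=L(s)^2K(s)$, where
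\[
K(s)=s(1-s)\,R(1-s)E(1-s)^2\,R(s)\gamma(1-s)\,e^{s^2+(1-s)^2}.
\]
The polynomial $R(s)$ cancels every pole of $\gamma(1-s)$ in $\sigma\geq0$. Indeed, apart from bounded factors and the power of $q$, the modulus of $R(s)\gamma(1-s)$ is
\[
\prod_j\frac1{|2+\nu_j|}\Big|\frac{\Gamma(z_j)}{\Gamma(z_j-\sigma-\frac12)}\Big|,\qquad z_j=\frac{s+\nu_j+2}2.
\]
Since $|2+\nu_j|\asymp1+|\nu_j|$, we see from \eqref{eq:Stirling} that $K(s)\ll C^{\sigma-1/2}e^{-t^2}$ for $0\leq\sigma\leq3$.

On the critical line $|\Phi(s)|^2=\Phi(s)\Phi(1-s)$. We move the integral to $\sigma=3$ and expand $L(s)^2$. Each term is then bounded on $\sigma=0$ or on $\sigma=3$, whichever is better. By \eqref{eq:merge} and \eqref{eq:long},
\[
J(\tfrac12)\ll C^{-1/2}\sum_m\lambda^{*2}(m)\min\{1,(C/m)^3\}\lesssim\kappa C^{1/2}\ll\kappa Z^{1/2}.
\]
By Plancherel's theorem and H\"older's inequality, $\log J(\sigma)$ is convex. As $J(3)\ll1$ and $\kappa\gg Z^{-B_0}$, it follows that $J(\sigma)\lesssim\kappa Z^{1/2}$ for $\frac12\leq\sigma\leq\frac12+\omega$.

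The zeros of $R$ and $E$ lie on boundedly many vertical lines. Choose $\sigma\in[\frac12,\frac12+\omega]$ at distance $\gg1$ from all of them. On this line $|E(s)|\gg1$ and $|R(s)|\gg(1+|t|)^{-O(1)}$, so
\[
L(s)\ll|\Phi(s)|e^{t^2}(1+|t|)^{O(1)}.
\]
The positive function $\phi(x)=\exp(-\frac18(\log x)^2)$ has Mellin transform $\sqrt{8\pi}\,e^{2s^2}$. Mellin inversion and the Cauchy--Schwarz inequality now give
\[
y\Delta(y)\ll\sum_m\lambda(m)\phi(m/y)\ll\kappa y+y^\sigma J(\sigma)^{1/2}\lesssim\kappa y+(\kappa y)^{1/2}Z^{1/4}.\qedhere
\]
\end{proof}

We turn to perfect powers, by which we mean integers $a^j$ with $a,j\geq2$. Let $\mathcal{W}$ be the set of these.

\begin{lem}\label{lem:Sieve}
If $y\geq Z^{1+\eta}$, then $\sum_{m>y,\,m\in\mathcal{W}}\lambda(m)/m\ll\kappa y^{-4\delta}$.
\end{lem}

\begin{proof}
Let $M=y^{10\delta}$ and let $j\leq\log_2(2y)$ be prime. For each prime $\ell\leq M$ with $\ell\equiv1\pmod j$ which is unramified in $F$ and does not divide $\N\kq_\pi$, choose a Dirichlet character modulo $\ell$ of order $j$. Let $\Psi$ be the set of these characters. The quantitative form of Linnik's theorem \cite[Chapter 18]{IK} gives $\gg M/(j^2\log M)$ primes $\ell\leq M$ in the progression, and we excluded only $O(\log y)$ of them. So $|\Psi|\geq M^{1/2}$.

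If $m\leq2y$ is a $j$-th power, then $\sum_{\chi\in\Psi}\chi(m)\geq|\Psi|-\log_2(2y)\geq|\Psi|/2$. Take $\phi\geq0$ supported in $[\frac18,1]$ and equal to $1$ on $[\frac14,\frac12]$. Then
\[
\sum_{\substack{y<m\leq2y\\ m\text{ a $j$-th power}}}\lambda(m)\leq\frac4{|\Psi|^2}\sum_{\chi,\chi'\in\Psi}\sum_m\lambda(m)\chi(m)\overline{\chi'}(m)\phi\Big(\frac m{4y}\Big).
\]
When $\chi=\chi'$, the inner sum is $O(\kappa y)$ by \eqref{eq:long}.

When $\chi\neq\chi'$, the Hecke character $\psi=(\chi\overline{\chi'})\circ\N$ is ramified exactly at the primes above the two moduli, where $\pi$ is unramified. So the Dirichlet series attached to the inner sum is $L(s,(\pi\otimes\psi)\times\tpi)$ with the small Euler factors removed, and it is entire by (F2). By (F3) its conductor is $O(ZM^{2n^2d})=O(y^{1-\eta/4})$. Lemma \ref{lem:Smooth} shows that the inner sum is $O(y^{-B})$ for every $B$.

The left side is thus $O(\kappa y/|\Psi|)=O(\kappa y^{1-5\delta})$. Summing over $j$ and over dyadic ranges proves the lemma.
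\end{proof}

From this we recover the form of Hypothesis H that we need; compare \cite[Theorem 1.2]{Jiang}.

\begin{lem}\label{lem:H}
We have $\sum_{m\in\mathcal{W}}b(m)m^{\delta-1}\ll(\log Z)^{1-\delta/2}$.
\end{lem}

\begin{proof}
For $y\geq2$ and a prime $j$, let $\beta$ be the sum of $b(m)/m$ over the $j$-th powers in $(y,2y]$. Let $k\ll\log Z$ be the least integer with $y^k\geq Z^{1/\delta}$. A product of $j$-th powers is a $j$-th power. So positivity, Lemma \ref{lem:Sieve} and the bound $\kappa\ll Z$ give
\[
\frac{\beta^k}{k!}\leq\sum_{m>y^k,\,m\in\mathcal{W}}\frac{\lambda(m)}m\ll\kappa y^{-4\delta k}\ll y^{-3\delta k}.
\]
Hence $\beta\ll y^{-3\delta}\log Z$. Summing over $j\leq\log_2(2y)$, we see that the range $(y,2y]$ contributes $O(y^{-\delta}\log Z)$ to the sum in the lemma. It also contributes $O(y)$, because $b(m)\ll m^\theta$. Use the first bound for $y>\sqrt{\log Z}$ and the second otherwise.
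\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:Proof2}

Take $\eta=\min\{1/20,\epsilon/(20n)\}$ in Section \ref{sec:Residue}, and let $x=Z^{1+10\eta}\leq Q^{2n+\epsilon}$. Suppose that $\pi_1,\pi_2\in\kF_n(Q)$ are distinct and that $\mathsf{P}_*(\pi_1,\pi_2)>x$. We derive a contradiction for large $Q$.

Remove the Euler factors above the primes $p\leq r^{1/\omega}$ from $L(s,\pi_i\times\tpi_j)$, and write the result as
\[
L_{ij}(s)=\sum_m\frac{\lambda_{ij}(m)}{m^s}=\exp\Big(\sum_m\frac{b_{ij}(m)}{m^s}\Big).
\]
The function $L_{12}$ is entire, and $2|b_{12}|\leq b_{11}+b_{22}$ by (F4). Section \ref{sec:Residue} applies to $L_{11}$ and $L_{22}$. We may assume that the residue $\kappa$ of $L_{11}$ is at least that of $L_{22}$, so the upper bounds of that section hold for both functions with this $\kappa$.

Call a prime power \emph{bad} if it lies in $\mathcal{W}$ or is a prime dividing $\N(\kq_{\pi_1}\kq_{\pi_2})$. If $m\leq x$ is a prime power which is not bad, then $b_{11}(m)=b_{12}(m)$ by our assumption. Define $g$ by
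\[
\sum_k\frac{g(k)}{k^s}=\exp\Big(\sum_{m\text{ bad}}\frac{b_{11}(m)-b_{12}(m)}{m^s}\Big).
\]
Then $g$ is supported on products of bad prime powers, and $\lambda_{11}=g*\lambda_{12}$ on $[1,x]$. There are $O(\log Z)$ bad primes, and each has $b_{ii}(p)p^{\delta-1}\ll p^{-\delta}$. Together with Lemma \ref{lem:H}, this gives
\begin{equation}\label{eq:g}
\sum_k|g(k)|k^{\delta-1}\leq\exp\big(O((\log Z)^{1-\delta/2})\big)\lesssim1.
\end{equation}

Fix a non-zero smooth function $\phi\geq0$ supported in $[\frac12,1]$. Then
\[
\sum_m\lambda_{11}(m)\phi(m/x)=\sum_kg(k)\sum_m\lambda_{12}(m)\phi(km/x).
\]
By Lemma \ref{lem:Smooth}, the left side is $\asymp\kappa x$. The same lemma shows that the inner sum on the right is negligible for $k\leq Z^{9\eta}$, since then $x/k\geq Z^{1+\eta}$. Therefore
\begin{equation}\label{eq:T}
\kappa\ll S,\qquad\text{where }S=\sum_{\substack{x/2\leq km\leq x\\ k>Z^{9\eta}}}\frac{|g(k)\lambda_{12}(m)|}{km}.
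\end{equation}
We bound $S$ in two ways. The first shows that $\kappa$ is small, and the second shows that it is not.

\subsection{An absolute bound}
We have $|\lambda_{12}|\leq\lambda_{11}*\lambda_{22}$, so $\sum_{m\leq x}|\lambda_{12}(m)|/m\lesssim1$ by \eqref{eq:kappa}. Now \eqref{eq:g} and \eqref{eq:T} give
\begin{equation}\label{eq:small}
\kappa\ll S\lesssim Z^{-9\eta\delta}.
\end{equation}

\subsection{A bound relative to $\kappa$}
Since $b_{11}+2|b_{12}|\leq2b_{11}+b_{22}$, the function $|g|*|\lambda_{12}|$ is majorized by the coefficients of $L_{11}^2L_{22}$. By \eqref{eq:merge},
\[
S\lesssim\sum_{m_1,m_2}\frac{\lambda_{11}(m_1)\lambda_{22}(m_2)}{m_1m_2}.
\]
Here $x/2\leq m_1m_2\leq x$, and $m_1m_2$ has a divisor $k>Z^{9\eta}$ which is a product of bad prime powers. Up to exchanging $m_1$ and $m_2$, which does not affect the estimates below, each term falls under one of three cases.
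\begin{enumerate}
\item[(a)] $m_1,m_2\geq Z^\eta$.
\item[(b)] $m_2<Z^\eta$, and $m_1=m'm''$ with $m',m''\geq Z^\eta$ coprime.
\item[(c)] $m_2<Z^\eta$, and $m_1=p^jm'$ with $p$ prime, $p\nmid m'$ and $m'<Z^\eta$.
\end{enumerate}
To see this, let $m_2<Z^\eta$, so that $m_1>Z$. If some prime power $p^j\,\|\,m_1$ is at least $Z^\eta$, we are in case (b) or (c). Otherwise some product of these prime powers lies in $[Z^\eta,Z^{2\eta})$, and we are in case (b).

In case (c), we have $p^j>Z^{1+\eta}$. If $j=1$, then $p>Q^2$ is not bad and $p^2\nmid m_1m_2$. This forces $k\mid m'm_2$, which is impossible because $m'm_2<Z^{2\eta}$. So $p^j\in\mathcal{W}$. By multiplicativity, Lemma \ref{lem:Sieve} and \eqref{eq:kappa}, case (c) contributes $\lesssim\kappa Z^{-4\delta}$.

In cases (a) and (b), split the two large variables into dyadic ranges. In case (b), use also multiplicativity and sum over $m_2$ by \eqref{eq:kappa}. The contribution is then $\lesssim\max\Delta_1(y_1)\Delta_2(y_2)$, where each $\Delta_l$ is the function of Proposition \ref{prop:Short} for $L_{11}$ or $L_{22}$, and
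\[
Z^\eta\leq y_1,y_2\leq Z^2,\qquad y_1y_2\geq Z^{1+8\eta}.
\]
Suppose that $(\kappa/y_l)^{1/2}Z^{1/4}\leq\kappa$ for some $l$. Then $\Delta_l(y_l)\lesssim\kappa$, and the other factor is $\lesssim\kappa^{1/r}$. If there is no such $l$, then
\[
\Delta_1(y_1)\Delta_2(y_2)\lesssim\kappa Z^{1/2}(y_1y_2)^{-1/2}\leq\kappa Z^{-4\eta}.
\]
Altogether,
\begin{equation}\label{eq:relative}
S\lesssim\kappa\big(\kappa^{1/r}+Z^{-4\eta}+Z^{-4\delta}\big).
\end{equation}

Combining \eqref{eq:T}, \eqref{eq:small} and \eqref{eq:relative}, and dividing by $\kappa$, we arrive at
\[
1\ll Z^{O(\omega)}\big(Z^{-9\eta\delta/r}+Z^{-4\eta}+Z^{-4\delta}\big).
\]
None of $\eta$, $\delta$, $r$ or the constant in $O(\omega)$ depends on $\omega$. So we may fix $\omega$ small enough that the right side tends to $0$ as $Q\to\infty$. This is the desired contradiction. \qed

\end{document}
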